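\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\H{{\mathbb{H}}}
\def\htc{\mathcal{HT}}

\begin{document}

\title[Edge-preserving maps of Hatcher-Thurston graphs]
{Edge-preserving maps and embeddings of Hatcher-Thurston graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ and $S'$ be compact, connected, orientable surfaces of genera
$g\ge 2$ and $g'\ge 1$. We prove that every edge-preserving map between
their Hatcher-Thurston graphs is induced by a homeomorphism, once $S'$ is
cut along fixed curves and all boundary components are capped off. For
$g\ge3$, a locally injective map exists if and only if $g\le g'$ and
$\chi(S')\le\chi(S)$. If the Euler characteristics agree, then no capping
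is needed. In particular, locally injective self-maps are induced by
homeomorphisms when $g\ge3$. This is false in genus one and two.
\end{abstract}

\maketitle \setcounter{secnumdepth}{1}

\section{Introduction}

Let $S$ be a compact, connected, orientable surface of genus $g\ge1$ with
$r\ge0$ boundary components. Beginning with the work of N. Ivanov~\cite{Iv}
on the complex of curves, many complexes built from $S$ have been shown to
have no symmetries besides those coming from homeomorphisms
(see \cite{M}, \cite{Sc}). For the complex of cut systems of A. Hatcher and
W. Thurston~\cite{HT}, this is a theorem of E. Irmak and
M. Korkmaz~\cite{IK}: its automorphism group is the extended mapping class
group modulo the center. An analogue for surfaces of infinite type was given
by M. Somvanshi~\cite{So}. The purpose of this paper is to extend the theorem
of~\cite{IK} to maps which are not assumed to be bijective or to respect the
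$2$-cells. We write $\htc(S)$ for the $1$-skeleton of the complex.

Two earlier papers go in this direction. J. Hern\'andez
Hern\'andez~\cite{He} studied edge-preserving maps $\htc(S)\to\htc(S')$ that
are \emph{alternating}: if two neighbors of a vertex differ in two curves,
then so do their images. He proved that such a map cannot lower the genus,
and that all its values share $g'-g$ curves, where $g'$ is the genus of $S'$.
When $S$ is closed and $g=g'\ge3$, he showed that the map comes from a
homeomorphism after the punctures of $S'$ are filled in. He asked whether
this remains true when $S$ has punctures. Irmak~\cite{Ir} proved that
rectangle preserving self-maps of $\htc(S)$ are induced by homeomorphisms
when $S$ is closed and $g\ge2$. For complexes of curves and pants graphs,
injective maps are understood without such extra hypotheses, by the work of
K. Shackleton~\cite{Sh} and J. Aramayona~\cite{Ar}.

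Our first main result, Theorem~\ref{thm:edge}, treats all edge-preserving
maps $\htc(S)\to\htc(S')$ with $g\ge2$. Every such map is alternating, and it
is induced by a homeomorphism after cutting $S'$ along $g'-g$ fixed curves
and capping off all boundary components. This removes the extra hypotheses
from~\cite{He} and~\cite{Ir}, and answers the question of~\cite{He}.

Our second main result, Theorem~\ref{thm:inj}, recovers the boundary. Suppose
that $g\ge3$. Then a locally injective map $\htc(S)\to\htc(S')$ exists if and
only if $g\le g'$ and $\chi(S')\le\chi(S)$. If $\chi(S')=\chi(S)$, every such
map is induced by a homeomorphism from $S$ onto the cut surface. Thus every
locally injective self-map of $\htc(S)$ is induced by a homeomorphism, for
any number of boundary components. The bound on the genus is sharp: there are
injective self-maps which are not onto when $g=1$, $r\ge6$ and when $g=2$,
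$r\ge30$. We do not determine the least such $r$ in these two genera.

The proofs run as follows. If an edge-preserving map were not alternating,
it would color the graph of a genus two surface with three colors, and a
computation in mod $2$ homology rules this out. The map therefore acts on
nonseparating curves, as in~\cite{IK} and~\cite{He}. To count boundary
components we follow a family of parallel curves, which we call a ladder.
The images of these curves may cross each other. We use Gallai's theorem from
Ramsey theory to show that, for $g\ge3$, some ladder is mapped without
crossings and in the correct order. If the numbers of boundary components
agree, a counting argument spreads this property to all ladders. In both main
theorems the homeomorphism is finally supplied by a theorem of~\cite{Ir}.

Section~\ref{sec:graphs} contains the definitions and the results that we
quote. In Section~\ref{sec:curves} we construct the map on nonseparating
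curves, and in Section~\ref{sec:ladders} we study its action on ladders.
Section~\ref{sec:low} gives the examples in genus one and two. The main
theorems are stated and proved in Section~\ref{sec:main}.

\section{Graphs of curves and cut systems}
\label{sec:graphs}

We collapse the boundary components of $S$ to marked points and write
$S=(\Sigma,P)$, where $\Sigma$ is closed and $|P|=r$. We also denote $\Sigma$
by $\bar S$. A \emph{curve} on $S$ is a nonseparating simple closed curve in
$\Sigma-P$, usually taken up to isotopy in $\Sigma-P$. For a curve $c$, we
denote by $\bar c$ its isotopy class in $\Sigma$, by $[c]$ its class in
$H_1(\Sigma;\Z/2)$, and by $t_c$ the Dehn twist about it.

Two curves $c,d$ are \emph{dual} if $i(c,d)=1$. They are \emph{independent}
if they are disjoint and their union does not separate; equivalently, they
are disjoint and $[c]\ne[d]$. They are \emph{compatible} if they are dual or
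independent. A \emph{chain} is a sequence of curves in which consecutive
terms are dual and all other pairs are disjoint.

We use freely the change of coordinates principle, the bigon criterion and
the uniqueness of minimal position~\cite[Chapters 1 and 2]{FM}. The last of
these says that a finite family of distinct curves, pairwise in minimal
position and with no three pairwise intersecting, is determined up to ambient
isotopy by the isotopy classes of its members.

\subsection{The Hatcher-Thurston graph}
A \emph{cut system} is a set of $g$ disjoint curves with connected
complement. These are the vertices of $\htc(S)$. Two of them span an edge if
one is obtained from the other by replacing a single curve with a dual curve.
A \emph{rectangle} is a cycle of four vertices $m\cup\{c_i,d_j\}$,
$i,j\in\{0,1\}$, where $c_0,c_1$ are dual, $d_0,d_1$ are dual, and each $c_i$
is disjoint from each $d_j$.

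A map of graphs is \emph{edge-preserving} if it takes adjacent vertices to
adjacent (hence distinct) vertices. An edge-preserving map is \emph{locally
injective} if it is injective on the set of neighbors of each vertex.

If $m$ is a subset of a cut system, let $S_m$ be the surface obtained by
cutting along $m$. It has genus $g-|m|$ and $r+2|m|$ boundary components. For
$|m|<g$, the vertices containing $m$ span a subgraph
$\htc_m(S)\cong\htc(S_m)$. When $|m|=g-1$ we call this subgraph a
\emph{sheet}. Every edge lies in exactly one sheet.

\begin{theorem}\label{thm:conn}
Let $S$ have positive genus.
\begin{enumerate}
\item[(i)] $($\cite{HT,W}$)$ The graph $\htc(S)$ is connected.
\item[(ii)] $($\cite[Lemma 3]{IK}$)$ Any two curves dual to a curve $c$ are
joined by a sequence of curves dual to $c$ in which consecutive terms are
dual.
\end{enumerate}
\end{theorem}

Let $\mathcal N(S)$ be the graph whose vertices are the curves on $S$, two
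distinct curves being adjacent if they are disjoint.

\begin{theorem}\label{thm:irmak}
$($\cite[Theorems 1.1 and 1.3]{Ir}$)$ Let $g\ge2$.
\begin{enumerate}
\item[(i)] Every edge-preserving self-map of $\mathcal N(S)$ is induced by a
homeomorphism of $S$.
\item[(ii)] If $S$ is closed, every self-map of $\htc(S)$ taking rectangles
to rectangles is induced by a homeomorphism of $S$.
\end{enumerate}
\end{theorem}

\subsection{Forgetting and puncturing}
Forgetting marked points gives an edge-preserving map of Hatcher-Thurston
graphs. There are also maps in the other direction, by a construction found
in~\cite{RS} for the complex of curves. Let $g\ge2$, give $\Sigma-P$ a
complete hyperbolic metric, and choose finitely many new marked points lying
on no simple closed geodesic. Sending each curve to its geodesic
representative defines an edge-preserving map to the graph of the new
surface. We call it \emph{puncturing}. It is injective, because forgetting
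the new points is a left inverse.

\subsection{Ladders}
Let $g\ge2$ and $r\ge1$. A \emph{ladder} is a sequence
$\mathbf a=(a_0,\ldots,a_r)$ of parallel curves in $\Sigma$, listed in order,
such that the annulus between $a_{j-1}$ and $a_j$ contains exactly one marked
point for each $j$. The union $A$ of these annuli is the \emph{annulus of the
ladder}. It contains $P$. A ladder orders the marked points, and the pure
mapping class group acts transitively on the ladders giving a fixed order. We
need the following consequence of the standard generating set for this group.

\begin{theorem}\label{thm:gen}
$($\cite[Corollary 2.11]{LP}$)$ Let $\mathbf a$ be a ladder with annulus $A$.
The pure mapping class group of $(\Sigma,P)$ is generated by the twists about
$a_0,\ldots,a_r$, about curves disjoint from $A$, and about curves dual to
every $a_j$.
\end{theorem}

We also use Gallai's theorem~\cite[Section 2.3]{GRS}: if $\Z^n$ is colored
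with finitely many colors and $X\subset\Z^n$ is finite, then $v+kX$ is
monochromatic for some $v\in\Z^n$ and some integer $k\ge1$.

\section{Action of edge-preserving maps on nonseparating curves}
\label{sec:curves}

A \emph{$3$-coloring} of a graph assigns one of three colors to each vertex,
with adjacent vertices receiving different colors. The first two lemmas are
close to observations in~\cite{IK} and~\cite{He}.

\begin{lemma}\label{lem:nbr}
If $w_1$ and $w_2$ are distinct neighbors of a vertex $w$, then
$w_1\cap w_2\subset w$.
\end{lemma}

\begin{proof}
Let $w_i$ be obtained from $w$ by replacing $x_i$ with $y_i$. If $x_1=x_2$,
then $y_1\ne y_2$ and the claim is clear. Otherwise $x_1\in w_2$. Since $y_1$
intersects $x_1$, it follows that $y_1\notin w_2$.
\end{proof}

\begin{lemma}\label{lem:sheet}
An edge-preserving map between Hatcher-Thurston graphs takes each sheet into
a sheet. Coloring $m\cup\{c\}$ by the class of $c$ in
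$H_1(\overline{S_m};\Z/2)$ gives a $3$-coloring of the sheet $\htc_m(S)$, and
it is the only one up to renaming the colors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nbr}, every triangle lies in a sheet. By
Theorem~\ref{thm:conn}, applied to $S_m$, any two edges of $\htc_m(S)$ are
joined by a sequence of triangles in which consecutive terms share an edge.
An edge-preserving map takes triangles to triangles, which proves the first
statement. The torus $\overline{S_m}$ has three nonzero classes, and dual
curves have distinct nonzero classes. Hence the given rule is a $3$-coloring.
Two $3$-colorings which agree on a triangle agree on each triangle sharing an
edge with it, and so on the whole sheet.
\end{proof}

\begin{lemma}\label{lem:color}
If $S$ has genus two, then $\htc(S)$ has no $3$-coloring.
\end{lemma}

\begin{proof}
Suppose that it has one. For a curve $c$, let $E_c$ be the set of three
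nonzero elements of $[c]^\perp/\langle[c]\rangle=H_1(\overline{S_c};\Z/2)$.
By Lemma~\ref{lem:sheet}, the color of $\{c,d\}$ is $\kappa_c([d])$ for a
bijection $\kappa_c$ from $E_c$ to the set of colors.

Let $c,c'$ be dual. The three nonzero classes orthogonal to both $[c]$ and
$[c']$ represent all of $E_c$ and all of $E_{c'}$. This defines a bijection
$\rho_{c,c'}:E_c\to E_{c'}$. Each of these classes contains a curve $d$
disjoint from $c\cup c'$, and then $\{c,d\}$ and $\{c',d\}$ are adjacent.
Therefore $\kappa_{c'}\rho_{c,c'}\kappa_c^{-1}$ is a permutation of three
colors without fixed points. In particular it is even. It follows that, for
pairwise dual curves $c_1,c_2,c_3$, the permutation
$\rho=\rho_{c_3,c_1}\rho_{c_2,c_3}\rho_{c_1,c_2}$ of $E_{c_1}$ is even.

Take a chain $c_1,c_2,b$ with linearly independent classes, and let
$c_3=t_b(c_2)$. Then $c_1,c_2,c_3$ are pairwise dual, with linearly
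independent classes. The class $u=[c_1]+[c_2]+[c_3]$ is orthogonal to each
$[c_i]$, so it gives an element of $E_{c_1}$ fixed by $\rho$. Choose $x$
orthogonal to $[c_1]$ and $[c_2]$, but not to $[c_3]$. The representatives
used for the three successive bijections are
$$x,\qquad x+[c_2],\qquad x+[c_2]+[c_3].$$
Thus $\rho(x)=x+u\ne x$ in $E_{c_1}$. So $\rho$ is a transposition, a
contradiction.
\end{proof}

From now until the end of Section~\ref{sec:ladders}, $S$ has genus $g\ge2$,
$S'$ has genus $g'\ge1$ and $r'$ boundary components, and
$f:\htc(S)\to\htc(S')$ is edge-preserving. Let $v$ be a vertex and $c\in v$.
By Lemma~\ref{lem:sheet}, all edges at $v$ which replace $c$ are mapped to
edges which replace one and the same curve of $f(v)$. We call this curve
$f_v(c)$.

\begin{lemma}\label{lem:alt}
The map $f_v:v\to f(v)$ is injective for every vertex $v$. In other words,
$f$ is alternating.
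\end{lemma}

\begin{proof}
Suppose that $f_v(c)=f_v(d)$ with $c\ne d$. Let $m=v-\{c,d\}$ and
$\mu=f(v)-\{f_v(c)\}$. Call a vertex of $\htc_m(S)$ \emph{collapsed} if the
two sheets of $\htc_m(S)$ through it are both mapped into the sheet
$\htc_\mu(S')$. Thus $v$ is collapsed.

Let $m\cup\{c_0,d_0\}$ be collapsed, and let $m\cup\{c_1,d_0\}$ be a neighbor
of it. The complement in $S_m$ of a regular neighborhood of $c_0\cup c_1$ has
genus one, and $d_0$ is nonseparating in it. So it contains curves $d_1,d_2$
such that $d_0,d_1,d_2$ are pairwise dual. Put $v_{ij}=m\cup\{c_i,d_j\}$. The
vertices $f(v_{10})$, $f(v_{01})$ and $f(v_{02})$ contain $\mu$. The last two
are distinct, so $f(v_{0j})\ne f(v_{10})$ for some $j\in\{1,2\}$. Both of
these are neighbors of $f(v_{1j})$, so $\mu\subset f(v_{1j})$ by
Lemma~\ref{lem:nbr}. Hence the edges from $v_{10}$ to $v_{1j}$ and to
$v_{00}$ are both mapped into $\htc_\mu(S')$, and $v_{10}$ is collapsed.

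By connectivity, $f$ maps all of $\htc_m(S)$ into $\htc_\mu(S')$. Pulling
back a $3$-coloring of this sheet contradicts Lemma~\ref{lem:color}, since
$S_m$ has genus two.
\end{proof}

Given Lemma~\ref{lem:alt}, the next statement is essentially contained
in~\cite{He}. We include the short proof.

\begin{proposition}\label{prop:psi}
We have $g\le g'$. There are a subset $M$ of a cut system of $S'$, with
$|M|=g'-g$, and a map $\psi$ from curves on $S$ to curves on $S'_M$ such that
$f(v)=M\cup\psi(v)$ for every vertex $v$. The map $\psi$ takes dual pairs to
dual pairs and independent pairs to independent pairs.
\end{proposition}

\begin{proof}
The inequality follows from Lemma~\ref{lem:alt}. Let $w$ be the neighbor of
$v$ obtained by replacing $c$ with $c'$, and let $d\in v\cap w$. Choose $d'$
dual to $d$ and disjoint from the other curves of $v\cup w$. Let $v',w'$ be
obtained from $v,w$ by replacing $d$ with $d'$. The vertices $f(w)$ and
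$f(v')$ are distinct neighbors of $f(w')$, and both contain
$f(v)-\{f_v(c),f_v(d)\}$. By Lemma~\ref{lem:nbr}, so does $f(w')$. Hence
$f_w(d)$ is $f_w(c')$ or $f_v(d)$, and Lemma~\ref{lem:alt} excludes the
former.

Thus $f_v=f_w$ on $v\cap w$, and so $f(v)-f_v(v)=f(w)-f_w(w)$. By
Theorem~\ref{thm:conn}(i), applied to $S$ and to $S_d$, the set
$M=f(v)-f_v(v)$ and the curve $\psi(d)=f_v(d)$ do not depend on $v$. Finally,
an independent pair lies in a cut system, and a dual pair is exchanged along
an edge.
\end{proof}

Write $S'_M=(\Sigma',Q)$. Then $\Sigma'$ has genus $g$ and
$|Q|=r'+2(g'-g)$. Fix a complete hyperbolic metric of finite area on
$\Sigma'-Q$. We always represent $\psi(c)$ by its geodesic, regarded as a
curve in $\Sigma'$.

\begin{lemma}\label{lem:annulus}
Let $A\subset\Sigma$ be an annulus with nonseparating core, possibly
containing marked points. There is an open annulus $A'\subset\Sigma'$ such
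that $\psi(c)$ is a core of $A'$ for every curve $c$ which is a core of $A$.
\end{lemma}

\begin{proof}
Choose a chain $c_1,\ldots,c_{2g}$ whose first $2g-1$ terms miss $A$. Its
classes form a basis of $H_1(\Sigma;\Z/2)$, so its terms are pairwise
compatible. Hence $\psi(c_1),\ldots,\psi(c_{2g})$ is a chain in the closed
surface $\Sigma'$ of genus $g$. The complement of its first $2g-1$ terms is
therefore an open annulus $A'$. For $i<2g$, the curve $c_i$ has a dual curve
missing $A$, so it is independent of $c$. Thus $\psi(c)$ lies in $A'$, and it
is a core because it is nonseparating.
\end{proof}

\begin{proposition}\label{prop:fill}
There is a homeomorphism $h:\Sigma\to\Sigma'$ such that
$\overline{\psi(c)}=h(\bar c)$ for every curve $c$.
\end{proposition}

\begin{proof}
A generic isotopy of curves in $\Sigma$ crosses the marked points one at a
time. So two curves with the same class in $\Sigma$ are joined by a sequence
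of curves in which consecutive terms bound an annulus. By
Lemma~\ref{lem:annulus}, $\overline{\psi(c)}$ depends only on $\bar c$. Dual
pairs and cut systems of $\Sigma$ can be drawn away from $P$, so the
resulting map preserves them. It therefore induces a map
$\htc(\Sigma)\to\htc(\Sigma')$ taking rectangles to rectangles. By
Theorem~\ref{thm:irmak}(ii), this map is induced by a homeomorphism $h$. Each
curve is the difference of two adjacent cut systems, so $h$ has the required
effect on curves.
\end{proof}

\section{Action on ladders}
\label{sec:ladders}

We identify $\Sigma'$ with $\Sigma$ by means of $h$. Thus $\psi$ sends curves
on $(\Sigma,P)$ to curves on $(\Sigma,Q)$, and $\psi(c)$ is isotopic to $c$
in $\Sigma$. We assume that $r\ge1$.

Given a ladder $\mathbf a$, we name the two sides of its curves so that $a_j$
is \emph{above} $a_{j-1}$. These names pass to all curves isotopic to $a_0$
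in $\Sigma$ and to their lifts. We call $\mathbf a$ \emph{ordered at $j$} if
either $\psi(a_j)=\psi(a_{j-1})$, or $\psi(a_j)$ is disjoint from
$\psi(a_{j-1})$ and lies above it in the annulus $A'$ of
Lemma~\ref{lem:annulus}. We call $\mathbf a$ \emph{ordered} if this holds for
all $j$.

\subsection{An ordered ladder}
We locate a marked point with respect to a curve by recording on which side
of each lift it lies. This is the point of view of~\cite{KLS}. Fix a
hyperbolic metric on the closed surface $\Sigma$, with universal cover
$\H^2$, and let $\bar c$ also denote the closed geodesic in the class
$\bar c$. For a lift $\ell$ of $\bar c$, let $\ell[c]$ be the lift of
$\psi(c)$ with the same endpoints. The two sides of $\ell$ correspond to the
two sides of $\ell[c]$.

If $c$ and $d$ are compatible, then $\psi(c)$ and $\psi(d)$ meet at most
once. They form no bigon in $\Sigma$, so two of their lifts meet only if the
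endpoints are linked. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $c,d$ are compatible and $\ell,\lambda$ are disjoint lifts of
$\bar c,\bar d$, then $\ell[c]$ and $\lambda[d]$ are disjoint.
\end{itemize}
For each $q\in Q$, fix a lift $\hat q\in\H^2$.

\begin{lemma}\label{lem:defect}
Suppose that a ladder $\mathbf a$ is not ordered at $j$, and put
$a^-=a_{j-1}$, $a^+=a_j$. There are a point $q\in Q$ and a lift $\ell$ of the
geodesic $\bar a_0$ with the following properties.
\begin{enumerate}
\item[(i)] The point $\hat q$ lies below $\ell[a^-]$.
\item[(ii)] Let $d$ be compatible with both $a^-$ and $a^+$, and let
$\lambda$ be a lift of $\bar d$ disjoint from $\ell$. Then $\hat q$ lies on
the side of $\lambda[d]$ corresponding to the side of $\lambda$ that contains
$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi(a^+)$ is disjoint from $\psi(a^-)$, it lies below it, and we let
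$B\subset A'$ be the annulus between them. Otherwise the two curves cross.
Then an arc of $\psi(a^+)$ below $\psi(a^-)$ bounds, together with an arc of
$\psi(a^-)$, a disk $B\subset A'$. In both cases $B$ lies below $\psi(a^-)$.
It contains a point $q\in Q$, because the two curves are distinct geodesics
of $\Sigma-Q$.

Let $\hat B$ be the lift of $B$ containing $\hat q$. The lift of $A'$ around
it contains exactly one lift of each $\psi(a^\pm)$. These are $\ell[a^\pm]$
for a single geodesic $\ell$, and (i) holds. In (ii), the line $\lambda[d]$
misses $\ell[a^-]\cup\ell[a^+]$ by $(*)$, so it misses the boundary of
$\hat B$. It is not contained in $\hat B$, since its endpoints are not those
of $\ell$. Hence $\hat B$ and $\ell[a^-]$ lie on the same side of
$\lambda[d]$.
\end{proof}

The next two arguments use the following configuration, which exists when
$g\ge3$. Take a torus with a horizontal curve $a$ and four vertical curves
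$z_1,\ldots,z_4$, in this cyclic order. The vertical curves cut it into four
annuli. Join each pair of opposite annuli by a tube, and add $g-3$ further
handles, all away from these curves. We obtain:
\begin{itemize}
\item[$(**)$] a curve $a$ in $\Sigma$ and four pairwise independent curves
$z_1,\ldots,z_4$, each meeting $a$ once, in this cyclic order along $a$.
\end{itemize}

\begin{proposition}\label{prop:ordered}
If $g\ge3$, then some ladder is ordered.
\end{proposition}

\begin{proof}
Start with $(**)$ and add a parallel copy $z_5$ of $z_1$, between $z_4$ and
$z_1$. Thicken $a$ to an annulus $A$. We may take $A$ to be the annulus of a
ladder $\mathbf a$, with all of $P$ in the rectangle of $A$ between $z_5$ and
$z_1$, and with each $z_i$ meeting each $a_j$ once. The twists $t_i=t_{z_i}$
commute.

Suppose that no ladder is ordered. For each $v\in\Z^5$, apply
Lemma~\ref{lem:defect} to the ladder $t_1^{v_1}\cdots t_5^{v_5}(\mathbf a)$,
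and color $v$ by the resulting pair $(j,q)$. By Gallai's theorem, there are
$v$ and $k\ge1$ such that $v,v+ke_1,\ldots,v+ke_5$ have the same color
$(j,q)$, where the $e_i$ are the standard basis vectors. Replacing
$\mathbf a$ by $t_1^{v_1}\cdots t_5^{v_5}(\mathbf a)$, we may assume that
$v=0$. Put $a^-=a_{j-1}$ and $a^+=a_j$. Let $\ell_0,\ell_1,\ldots,\ell_5$ be
the lines given by the lemma for
$\mathbf a,t_1^k(\mathbf a),\ldots,t_5^k(\mathbf a)$. All six are associated
with the same point $\hat q$. By uniqueness of minimal position, the
geodesics $\bar a,\bar z_1,\ldots,\bar z_4$ are arranged as in $(**)$.

\smallskip\noindent
\emph{Step 1: the six lines pass through one region.}
The curves $\psi(z_1),\ldots,\psi(z_4)$ are disjoint, so their union is
isotopic to $Z=\bar z_1\cup\cdots\cup\bar z_4$. The point $\hat q$ lies in a
component of the complement of their lifts. Let $R$ be the corresponding
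component of the complement of the lifts of $Z$. Each of
$\ell_0,\ldots,\ell_5$ meets $R$. Otherwise a boundary line of $R$ would
separate it from $R$, contradicting Lemma~\ref{lem:defect}(ii) with $d$ one
of $z_1,\ldots,z_4$.

The line $\ell_0$ crosses $R$ between two boundary lines $\gamma,\gamma'$.
These cover $\bar z_s$ and $\bar z_{s+1}$ for some $s$, with indices taken
modulo $4$. For $s=1,2,3,4$, let $(i,i+1)$ be respectively
$$(3,4),\qquad(4,5),\qquad(1,2),\qquad(2,3).$$
Then $\bar z_i,\bar z_{i+1}$ are the other two components of $Z$. The curves
$z_i,z_{i+1}$ cut $A$ into two rectangles. One of them, which we call
\emph{long}, contains both $P$ and the arc of $a$ covered by $\ell_0\cap R$.

\smallskip\noindent
\emph{Step 2: the lines $\ell_i$ and $\ell_{i+1}$ cross both $\gamma$ and
$\gamma'$.}
Let $n\in\{i,i+1\}$. A regular neighborhood $N$ of $A\cup z_n$ is a one-holed
torus containing $a^\pm$ and $t_n^k(a^\pm)$. Let $Y$ be the subsurface of
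$\Sigma$ with geodesic boundary isotopic to $N$. Both $\ell_0$ and $\ell_n$
project into $Y$.

Choose a chain of $2g-2$ curves in $\Sigma-N$. Each curve $d$ of this chain
is independent of $a^\pm$ and of $t_n^k(a^\pm)$. By
Lemma~\ref{lem:defect}(ii), no lift of $\bar d$ separates $\ell_0$ from
$\ell_n$. On the other hand, any two components of the preimage of $Y$ are
separated by such a lift. Indeed, they are separated by two distinct boundary
lines of a lift of $\Sigma-Y$. The common perpendicular of these lines
projects to an essential arc in $\Sigma-Y$. The complement of the chain in
$\Sigma-Y$ is a collar of the boundary, so this arc crosses some $\bar d$.
The corresponding lift of $\bar d$ separates the two lines. We conclude that
$\ell_0$ and $\ell_n$ lie in the same component $\hat Y$ of the preimage
of~$Y$.

The set $Z\cap Y$ consists of $\bar z_n$ and three parallel arcs. It cuts $Y$
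into two annuli, which are adjacent to $\bar z_n$, and two rectangles. The
set $\hat Y\cap R$ is convex, so it covers just one of these pieces. This
piece is adjacent to both $\bar z_s$ and $\bar z_{s+1}$, and hence it is a
rectangle. So $\hat Y\cap R$ is a quadrilateral with two sides in
$\partial\hat Y$ and one side in each of $\gamma,\gamma'$. The line $\ell_n$
meets this quadrilateral and misses $\partial\hat Y$. It therefore crosses
$\gamma$ and $\gamma'$.

\smallskip\noindent
\emph{Step 3: a nested sequence of lines joins $\ell_i$ to $\ell_{i+1}$.}
View a neighborhood of $A\cup z_i\cup z_{i+1}$ as a two-holed torus in
$\mathbb R^2/\Z^2$. Here $z_i,z_{i+1}$ are vertical, $a^-$ is at height $0$,
$a^+$ is at a small height $\delta>0$, and the holes are at height $1/2$. Let
$\theta$ be that one of $(t_{i+1}t_i^{-1})^{\pm1}$ which fixes the long
rectangle and raises the other rectangle of $A$ by $1$. The other rectangle
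has no marked points. So we can isotope $\theta(a^-)$ and $\theta(a^+)$ to
run just below height $1$ there, and at small positive heights in the long
rectangle. Both curves are then disjoint from $a^-$, and they run above it in
the long rectangle. They are independent of $a^-$, since
$[z_i]\ne[z_{i+1}]$.

Let $u$ be that one of $t_i^k,t_{i+1}^k$ for which $\theta^ku$ is the other,
and put
$$c_n^\pm=\theta^nu(a^\pm),\qquad 0\le n\le k.$$
Since $\theta^nu$ commutes with $\theta$ and fixes the long rectangle,
$c_n^-$ is independent of both $c_{n+1}^-$ and $c_{n+1}^+$. Moreover,
$c_{n+1}^-$ runs above $c_n^-$ in the long rectangle.

Each $c_n^-$ runs parallel to the arc of $a$ covered by $\ell_0\cap R$, and
it meets each of $z_1,\ldots,z_4$ once. So its geodesic has a lift
$\lambda_n$ crossing both $\gamma$ and $\gamma'$. This lift is unique: two
such lifts would differ by a covering transformation preserving $\gamma$,
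hence $R$, hence also $\gamma'$, and such a transformation is trivial. By the
previous paragraph, the lines $\lambda_0,\ldots,\lambda_k$ are disjoint and
each lies above the preceding one. By Step~2, $\lambda_0$ and $\lambda_k$ are
the lines of Lemma~\ref{lem:defect} for the ladders $u(\mathbf a)$ and
$\theta^ku(\mathbf a)$.

\smallskip\noindent
\emph{Step 4: the contradiction.}
By Lemma~\ref{lem:defect}(i), $\hat q$ lies below $\lambda_0[c_0^-]$. By
$(*)$, consecutive lines $\lambda_n[c_n^-]$ are disjoint, so they are nested
in the same way as the $\lambda_n$. Hence $\hat q$ lies below
$\lambda_{k-1}[c_{k-1}^-]$. But $c_{k-1}^-$ is compatible with both $c_k^-$
and $c_k^+$, and $\lambda_k$ lies above $\lambda_{k-1}$. By
Lemma~\ref{lem:defect}(ii), $\hat q$ lies above $\lambda_{k-1}[c_{k-1}^-]$.
This contradiction proves the proposition.
\end{proof}

\subsection{From one ladder to all ladders}
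Local injectivity enters only through the next lemma.

\begin{lemma}\label{lem:locinj}
Suppose that $f$ is locally injective. Let $c,c',b$ be curves in a one-holed
torus in $\Sigma$, possibly containing marked points. If $c\ne c'$ and both
are dual to $b$, then $\psi(c)\ne\psi(c')$.
\end{lemma}

\begin{proof}
Let $m$ be a cut system of the complement of the torus. Then $m\cup\{c\}$ and
$m\cup\{c'\}$ are distinct neighbors of $m\cup\{b\}$.
\end{proof}

Two ladders $\mathbf a,\mathbf b$ are \emph{transverse} if they can be drawn
so that their annuli cross in a single square and each $a_i$ meets each $b_j$
once. The square then contains $P$.

\begin{lemma}\label{lem:transverse}
Suppose that $g\ge3$, $|Q|=r$ and $f$ is locally injective. If $\mathbf a$
and $\mathbf b$ are transverse and $\psi(\mathbf a)$ is a ladder, then
$\psi(\mathbf b)$ is a ladder.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the two annuli. By $(**)$ and change of coordinates, there
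are curves $d,e$ which miss $B$ and meet each $a_i$ once, such that $d,b_0,e$
are pairwise independent. Cutting $A$ along $d$ gives a rectangle. The $a_i$
divide it into $r$ rows, each with one marked point. Name its two ends so
that $B$ is to the left of $e$.

Consider a curve $x$ which is independent of $d$ and dual to every $a_i$. It
crosses each row once. Let $I(x)\subset\{1,\ldots,r\}$ be the set of rows
whose marked point is to the left of $x$. This set is well defined, by
uniqueness of minimal position. Conversely, \emph{$x$ is determined by
$\bar x$ and $I(x)$}. Indeed, $\bar x$ determines the arc of $x$ in the
unmarked surface $\Sigma-(A\cup d)$ up to isotopy, and there are just two
ways to cross a row from bottom to top.

For each $I\subset\{1,\ldots,r\}$, reroute $b_0$ and $e$ inside the rectangle
to obtain curves $b_I$ and $e_I$ with $I(b_I)=I(e_I)=I$. If $I\subset J$,
then $b_I$ and $e_J$ are disjoint, and hence independent. After reversing
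$\mathbf b$ if necessary, we have $b_j=b_{I_j}$ for a strictly increasing
sequence $I_0\subset\cdots\subset I_r$.

The same description applies in $(\Sigma,Q)$, using the ladder
$\psi(\mathbf a)$ and the curve $\psi(d)$. Three disjoint curves in the
classes $\bar d,\bar b_0,\bar e$ always cross $\bar a_0$ in the same cyclic
order. So we can name the ends of the new rectangle so that $\psi(b_I)$ is to
the left of $\psi(e_J)$ whenever $I\subset J$. Put
$\alpha(I)=I(\psi(b_I))$ and $\beta(I)=I(\psi(e_I))$. Then
$$I\subset J\quad\Longrightarrow\quad\alpha(I)\subset\beta(J).$$

All the $b_I$ lie in a regular neighborhood of $A\cup b_0$ and are dual to
$a_0$. By Lemma~\ref{lem:locinj}, their images are distinct. Thus $\alpha$ is
a permutation of the set of subsets of $\{1,\ldots,r\}$, and the same holds
for $\beta$. Now $\alpha(I)\subset\beta(I)$ for all $I$, while
$\sum_I|\alpha(I)|=\sum_I|\beta(I)|$. Hence $\alpha=\beta$, and so $\alpha$
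preserves inclusion. The sequence
$\alpha(I_0)\subset\cdots\subset\alpha(I_r)$ is therefore strictly
increasing, and each step adds one row. Consequently $\psi(b_j)$ is obtained
from $\psi(b_{j-1})$ by pushing it to the right across one marked point, and
$\psi(\mathbf b)$ is a ladder.
\end{proof}

\begin{lemma}\label{lem:ladconn}
Any two ladders are joined by a sequence of ladders in which consecutive
terms are transverse.
\end{lemma}

\begin{proof}
We use the method of~\cite{Pu}. Fix a ladder $\mathbf a$, and let
$\mathcal K$ be the set of ladders joined to it by such a sequence. A mapping
class which fixes one member of $\mathcal K$ preserves $\mathcal K$.

Let $b$ be dual to every $a_j$. Push $b$ to one side across the marked
points, one at a time and in any order, moving between consecutive curves
$a_j$. This produces a ladder transverse to $\mathbf a$ which contains $b$
and is fixed by $t_b$. The other generators in Theorem~\ref{thm:gen} fix
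$\mathbf a$. So the pure mapping class group preserves $\mathcal K$. The same
construction shows that $\mathcal K$ contains a ladder for each order of the
marked points. Hence it contains all ladders.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $|Q|=r$ and $\psi$ takes every ladder to a ladder, then $\psi$ is induced
by a homeomorphism $S\to S'_M$.
\end{lemma}

\begin{proof}
The surfaces $S$ and $S'_M$ are homeomorphic. By
Theorem~\ref{thm:irmak}(i), it suffices to show that distinct disjoint curves
$c,c'$ have distinct disjoint images. This is known if they are independent.
If they bound an annulus in $\Sigma$, then they belong to a common ladder,
and it follows from the hypothesis.

In the remaining case, $c\cup c'$ cuts $\Sigma$ into two pieces of positive
genera $g_1,g_2$. We argue with chains, as in~\cite[Proposition 9]{IK}.
Choose chains of lengths $2g_1+1$ and $2g_2+1$ in the two pieces, so that the
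complement of their union in $\Sigma$ consists of two annuli with cores $c$
and $c'$. The terms of these chains have pairwise distinct classes, all
different from $[c]=[c']$. So they are compatible with each other and
independent of $c$ and $c'$. Their images again form two disjoint chains,
whose union is isotopic in $\Sigma$ to the original union. Its complement
consists of two annuli, and it contains $\psi(c)$ and $\psi(c')$. Since
$\bar c\ne\bar c'$, these two curves lie in different annuli.
\end{proof}

\section{Embeddings in genus one and two}
\label{sec:low}

In low genus, a bounded number of marked points is enough to accommodate the
graphs of all surfaces of that genus.

\begin{proposition}\label{prop:low}
Suppose that $g=1$ and $r\ge6$, or that $g=2$ and $r\ge30$. For every surface
$S_0$ of genus $g$, there is an injective edge-preserving map
$\htc(S_0)\to\htc(S)$ which is not onto.
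\end{proposition}

\begin{proof}
To each curve $c$ of the closed surface $\Sigma$ we will assign curves
$c^{(k)}$, $k\in\Z$, on $S$, with two properties:
\begin{enumerate}
\item[(a)] $c^{(k)}\ne d^{(l)}$ whenever $k\ne l$;
\item[(b)] if $c,d$ are dual (respectively independent), then so are
$c^{(k)},d^{(l)}$ for all $k,l$.
\end{enumerate}
This suffices. Identify $\bar S_0$ with $\Sigma$, list the curves of $S_0$ as
$x_1,x_2,\ldots$, and send $x_k$ to $(\bar x_k)^{(k)}$. By (b) this induces
an edge-preserving map. By (a) it is injective, and no cut system in its
image contains a curve $c^{(0)}$.

Let $g=1$. Choose three pairwise dual curves $b_1,b_2,b_3$ on the torus. For
each $i$, choose a short arc $J_i$ which crosses $b_i$ once and misses the
other two curves, the three arcs being disjoint. Mark the six endpoints, and
put any further marked points away from the curves and arcs. Let $\tau_i$ be
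the twist about the boundary of a small disk around $J_i$. Define
$c^{(k)}=\tau_i^k(b_i)$, where $[b_i]=[c]$. The curve $b_i$ crosses $J_i$
once, so it has essential intersection with the boundary of this disk. This
gives (a). For $i\ne j$, the pair $\tau_i^k(b_i),\tau_j^l(b_j)$ is the image
of $b_i,b_j$ under $\tau_i^k\tau_j^l$. This gives (b).

Let $g=2$. By puncturing, we may assume that $r=30$. Give $\Sigma$ a
hyperbolic metric and represent its curves by geodesics. Each of them passes
through exactly two of the six Weierstrass points~\cite{HS}. Call this pair
of points the \emph{label} of the curve. There are $15$ labels. Compatible
geodesics meet at most once, so they have different labels.

For each label $\xi$, choose a point $w_\xi\in\xi$ and a tangent vector
$u_\xi$ at $w_\xi$. We require that vectors at the same point be pairwise
nonparallel. We also require, for each curve $c$ with a choice of unit normal
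field $\nu$, that the numbers $\langle u_\xi,\nu\rangle$ with $w_\xi\in c$ be
nonzero and pairwise distinct. A generic choice satisfies these countably
many conditions. For small $\varepsilon>0$, the $15$ arcs
$$J_\xi(\varepsilon)=\{\exp_{w_\xi}(su_\xi):
\varepsilon\le s\le\varepsilon+\varepsilon^2\}$$
are disjoint. Mark their $30$ endpoints. As $\varepsilon$ varies the arcs
move by an isotopy, which identifies all these marked surfaces with one
surface $S$ carrying arcs $J_\xi$.

For a curve $c$ with label $\xi$, let $c_\varepsilon$ be the curve at
constant signed distance from $c$ which passes through the midpoint of
$J_\xi(\varepsilon)$. If $w_\eta\in c$, the signed distance from $c$ is
strictly monotone along $J_\eta(\varepsilon)$ and equals
$\varepsilon\langle u_\eta,\nu\rangle+O(\varepsilon^2)$ there. If
$w_\eta\notin c$, then $J_\eta(\varepsilon)$ stays away from $c$ as
$\varepsilon\to0$. So, for all sufficiently small $\varepsilon$ (depending on
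$c$), the curve $c_\varepsilon$ is simple, crosses $J_\xi(\varepsilon)$ once,
and misses the other arcs. It varies continuously with $\varepsilon$, and so
it defines a single curve $c^{(0)}$ on $S$. If $c,d$ are dual or independent,
then so are $c_\varepsilon,d_\varepsilon$ for small $\varepsilon$.

Define $c^{(k)}=\tau_\xi^k(c^{(0)})$, where $\tau_\xi$ is the twist about the
boundary of a small disk around $J_\xi$. This curve is isotopic to $c$ in
$\Sigma$. Since compatible curves have different labels, (a) and (b) follow
as in genus one.
\end{proof}

\section{Maps of $\htc(S)$ and homeomorphisms}
\label{sec:main}

We now state and prove the two main theorems, and then apply them to
self-maps. Throughout, $S$ and $S'$ are compact, connected, orientable
surfaces of positive genera $g$ and $g'$, with $r$ and $r'$ boundary
components.

\begin{theorem}\label{thm:edge}
Let $g\ge2$. An edge-preserving map $f:\htc(S)\to\htc(S')$ exists if and only
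if $g\le g'$. Every such map is alternating, and the set $M$ of curves common
to all its values has $g'-g$ elements. Moreover, there is a homeomorphism
$h:\bar S\to\overline{S'_M}$ such that
$$\overline{f(v)-M}=h(\bar v)$$
for every cut system $v$ of $S$.
\end{theorem}

\begin{proof}
Given $f$, apply Lemma~\ref{lem:alt} and Propositions~\ref{prop:psi}
and~\ref{prop:fill}. The set $M$ of Proposition~\ref{prop:psi} is the
intersection of all values of $f$, because each curve of $\psi(v)$ is
replaced along the image of some edge at $v$.

Conversely, if $g\le g'$, choose $g'-g$ curves $M$ from a cut system of $S'$.
Forgetting followed by puncturing gives an edge-preserving map
$\htc(S)\to\htc(\bar S)\to\htc(S'_M)\cong\htc_M(S')$.
\end{proof}

\begin{theorem}\label{thm:inj}
Let $g\ge3$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is an injective edge-preserving map $\htc(S)\to\htc(S')$;
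\item[(ii)] there is a locally injective map $\htc(S)\to\htc(S')$;
\item[(iii)] $g\le g'$ and $\chi(S')\le\chi(S)$.
\end{enumerate}
If $\chi(S')=\chi(S)$, then every locally injective map
$f:\htc(S)\to\htc(S')$ has the form $f(v)=M\cup F(v)$, where $M$ consists of
$g'-g$ curves of a cut system of $S'$ and $F:S\to S'_M$ is a homeomorphism.
\end{theorem}

\begin{proof}
The inequality $\chi(S')\le\chi(S)$ says that $r\le r'+2(g'-g)$. If (iii)
holds, choose $g'-g$ curves $M$ from a cut system of $S'$. Puncturing gives
an injective map $\htc(S)\to\htc(S'_M)\cong\htc_M(S')$, which proves (i).
Clearly (i) implies (ii).

Let $f$ be locally injective, and let $M$, $\psi$ and $Q$ be as in
Section~\ref{sec:curves}. Then $g\le g'$ and $|Q|=r'+2(g'-g)$. If $r=0$, the
inequality $r\le|Q|$ is trivial, and the case of equality is
Theorem~\ref{thm:edge}. So let $r\ge1$.

By Proposition~\ref{prop:ordered}, there is an ordered ladder $\mathbf a$.
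Its curves are distinct, and they lie in a one-holed torus together with a
common dual curve. By Lemma~\ref{lem:locinj}, their images are distinct.
Hence $\psi(a_0),\ldots,\psi(a_r)$ are disjoint cores of an annulus, each
above the preceding one. Each of the $r$ annuli between consecutive curves
contains a point of $Q$. Thus $r\le|Q|$, which proves (iii).

If $r=|Q|$, then each of these annuli contains exactly one point of $Q$, so
$\psi(\mathbf a)$ is a ladder. By Lemmas~\ref{lem:transverse}
and~\ref{lem:ladconn}, $\psi$ takes every ladder to a ladder. By
Lemma~\ref{lem:disjoint}, it is induced by a homeomorphism $F:S\to S'_M$.
\end{proof}

\begin{corollary}\label{cor:self}
Let $S$ have genus $g\ge1$ and $r\ge0$ boundary components.
\begin{enumerate}
\item[(i)] All edge-preserving self-maps of $\htc(S)$ are induced by
homeomorphisms if and only if $g\ge2$ and $r=0$.
\item[(ii)] If $g\ge3$, then every locally injective self-map of $\htc(S)$ is
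induced by a homeomorphism.
\item[(iii)] If $g=1$ and $r\ge6$, or if $g=2$ and $r\ge30$, then $\htc(S)$
is isomorphic to a proper subgraph of itself.
\end{enumerate}
\end{corollary}

\begin{proof}
For $g\ge2$ and $r=0$, part (i) is a case of Theorem~\ref{thm:edge}. If
$g=1$, a $3$-coloring maps $\htc(S)$ onto one of its triangles. If $g\ge2$
and $r\ge1$, forgetting all marked points and then puncturing gives a
self-map which is not injective. Parts (ii) and (iii) follow from
Theorem~\ref{thm:inj} and Proposition~\ref{prop:low}.
\end{proof}

\noindent{\bf Remark:} The conclusion of Corollary~\ref{cor:self}(ii) also
holds when $g\le2$ and $r\le1$. For $g=1$ the graph is the Farey graph, where
a locally injective self-map is determined by its effect on one triangle and
hence comes from ${\rm GL}_2(\Z)$. The case $(g,r)=(2,0)$ is covered by part
(i). Let $(g,r)=(2,1)$. By Lemmas~\ref{lem:annulus} and~\ref{lem:locinj}, the
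two curves of a ladder are sent to distinct cores of an annulus with one
marked point. These form a ladder, so Lemma~\ref{lem:disjoint} applies. The
cases left undecided are $g=1$ with $2\le r\le5$, and $g=2$ with
$2\le r\le29$.

\end{document}
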